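# The spectral density functions of real analytic families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all spectral density functions, up to dilatational equivalence, of the extended $L^2$ cohomology of real analytic complexes of vector bundles over a compact $n$-dimensional manifold. They are the functions $\lambda^\alpha|\log\lambda|^k$, where $(\alpha,k)$ runs over an explicit list depending only on $n$. In particular, the Novikov–Shubin numbers which occur are exactly the rational numbers in $(0,n-1]$ and the numbers $n-1+1/m$, $m=1,2,\dots$. For $n=1$ this is Farber's integrality theorem, and for $n>1$ it is the sharp form of his rationality conjecture. We also express the local capacity through germ cohomology, and we obtain the same list for closed manifolds with virtually abelian fundamental group.

---

A cochain complex of vector bundles over a compact manifold $Z$ gives a complex of Hilbert spaces of $L^2$ sections. Its *extended $L^2$ cohomology*, introduced by M. Farber [Fa], has a projective part and a torsion part. The torsion part is measured by a *spectral density function* $F(\lambda)$, whose germ at zero is defined up to dilatation. The order of vanishing of $F$ is the *Novikov–Shubin number*, and its reciprocal is the *capacity*.

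For real analytic complexes, Theorem 4.11 of [Fa] computes the dimension of the projective part and the union of the divisors of the torsion parts. If $\dim Z=1$, Theorem 4.13 of [Fa] shows that the local capacity is the height of the torsion in the germ cohomology, and so it is an integer. For $\dim Z>1$, Farber conjectured in [Fa, 4.12] that the capacity is rational. This parallels a conjecture of J. Lott and W. Lück [LL] about coverings.

The conjecture of [LL] fails for general groups [G], [KV]. For $\mathbb Z^n$, which corresponds to polynomial families over the torus, positivity and rationality go back to Lott [Lo, Proposition 39]. Lück [Lü] proved an explicit lower bound; he also reports a gap in the argument of [Lo] for $n>1$, which can be filled by the same method. The general shape $\lambda^\alpha|\log\lambda|^k$, with $\alpha$ rational, can be extracted from the theorem of Comte, Lion and Rolin [CLR] on volumes of subanalytic sets. Thus we do not regard rationality alone as new. These results do not say *which* exponents occur.

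The purpose of this paper is to answer that question in every dimension. We prove that *the Novikov–Shubin numbers of real analytic families with $n$ parameters form exactly the set*
$$\bigl(\mathbb Q\cap(0,n-1]\bigr)\ \cup\ \{\,n-1+1/m:\ m=1,2,\dots\}.$$
So Farber's integrality persists in the top unit interval $(n-1,n]$, while below it rationality is the only restriction. We also find all logarithmic factors which may accompany each of these numbers. The answer is quite different from the one for scalar functions. In two variables the exponents of functions satisfy the ascending chain condition [Co], whereas $2\times2$ matrices already produce every rational number in $(0,1)$.

The main theorem is formulated in §1. In §2 we diagonalize a differential by a sequence of blow-ups. The diagonalization is the classical idea behind complete collineations [V]; what matters here is that each center contributes to the smallest singular value with multiplicity exactly one. In §3 we compute the spectral density function by the standard use of resolution of singularities (cf. [A]), and then derive the restrictions on its exponents. One of them, concerning the highest power of the logarithm, is an analogue of results of [LV] and [NX] on complex hypersurfaces. In §4 we show that there are no other restrictions, using a variant of Higman's linearization trick [Hg]. The last section, §5, treats coverings and families of Fredholm complexes.

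## §1. Real analytic families

In this section we reduce the problem to the study of a single function on $Z$ and state the main result. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$ for some constant $C$. For functions of $\lambda$ this is required only for small $\lambda>0$.

**1.1.** Let $Z$ be a compact connected real analytic manifold of dimension $n\ge1$, with a Riemannian measure $\mu$. Let
$$\cdots\to\mathcal E^{i-1}\xrightarrow{\partial^{i-1}}\mathcal E^{i}\xrightarrow{\partial^{i}}\mathcal E^{i+1}\to\cdots\tag{1-1}$$
be a finite complex of real analytic Hermitian vector bundles and real analytic bundle maps. Denote by $\mathcal H^i$ the extended cohomology of the complex of $L^2$ sections.

Fix $i$ and put $T=\partial^{i-1}$. The rank of $T(\xi)$ has a constant value $r$ outside a proper analytic subset, and is smaller on that subset. Let $\sigma_1(\xi)\ge\sigma_2(\xi)\ge\cdots$ be the singular values of $T(\xi)$, and set
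$$s(\xi)=\sigma_r(\xi).$$
If $r=0$ we put $s=1$. The function $s$ is continuous.

For a Borel set $V\subset Z$, the measure $\mu|_V$ defines a trace. By [Fa, 3.14], the spectral density function of the torsion part of $\mathcal H^i$ with respect to this trace is
$$F_V(\lambda)=\sum_{j=1}^r\mu\{\xi\in V:\sigma_j(\xi)\le\lambda\}.$$
Hence
$$F_V(\lambda)\asymp\mu\{\xi\in V:s(\xi)\le\lambda\}.\tag{1-2}$$
It follows that the divisor [Fa, 4.2] of the torsion part of $\mathcal H^i$ is
$$\mathcal D^i=\{s=0\}=\{\xi:\operatorname{rank}\partial^{i-1}(\xi)<r\}.$$
The torsion part vanishes if and only if $\mathcal D^i$ is empty.

For $\alpha>0$, the relation $F\asymp\lambda^\alpha|\log\lambda|^k$ says precisely that $F$ is dilatationally equivalent to $\lambda^\alpha|\log\lambda|^k$. In this case the pair $(\alpha,k)$ is determined by $F$, the Novikov–Shubin number is $\alpha$, and the capacity is $1/\alpha$.

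**1.2. Definition.** A pair $(\alpha,k)$, with $\alpha>0$ and $k$ an integer, is called *$n$-admissible* if one of the following holds, where $m$ denotes a positive integer:

- (a) $\alpha=1/m$ and $0\le k\le n-1$;
- (b) $\alpha$ is rational, $\alpha<n-1$, and $0\le k\le n-2$;
- (c) $\alpha=n-1$ and $k\in\{0,1\}$;
- (d) $\alpha=n-1+1/m$ and $k=0$.

**1.3. Theorem.** *Let $Z$ be a compact connected real analytic manifold of dimension $n\ge1$.*

1. *For any complex (1-1) and any $\xi\in\mathcal D^i$ there is an $n$-admissible pair $(\alpha_\xi,k_\xi)$ such that*
$$F_V(\lambda)\asymp\lambda^{\alpha_\xi}|\log\lambda|^{k_\xi}$$
*for every sufficiently small neighborhood $V$ of $\xi$. If $\mathcal D^i\ne\emptyset$, then also $F_Z(\lambda)\asymp\lambda^\alpha|\log\lambda|^k$ for an $n$-admissible pair $(\alpha,k)$.*

2. *Conversely, let $(\alpha,k)$ be $n$-admissible. Then there is a two-term complex over $Z$, given by a real analytic square matrix which is invertible almost everywhere, such that $F_Z(\lambda)\asymp\lambda^\alpha|\log\lambda|^k$.*

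Part (1) is proved in §3 and part (2) in §4. Forgetting $k$, we obtain the set of Novikov–Shubin numbers displayed in the introduction.

Note that the theorem classifies spectral density functions. The isomorphism type of a torsion object is a finer invariant [Fa, 3.12], and we do not classify those types.

## §2. Towers of blow-ups

This section is local. We fix $\xi\in Z$ and trivialize the bundles near $\xi$, so that $T$ becomes a real analytic matrix on a coordinate neighborhood $U$ of $\xi$. This changes the singular values only by bounded factors. We will shrink $U$ when necessary.

**2.1. Definition.** A *tower* over $U$ is a sequence
$$U=X_0\leftarrow X_1\leftarrow\cdots\leftarrow X_N$$
in which $X_{l+1}\to X_l$ is the blow-up of a closed analytic submanifold $C_l$ having simple normal crossings with the divisor $E_l\subset X_l$. Here $E_0=\emptyset$, and $E_{l+1}$ is the preimage of $E_l\cup C_l$.

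Thus near any point of $C_l$ there are coordinates in which $E_l$ is a union of coordinate hyperplanes and $C_l$ is a coordinate subspace. Centers of codimension one are allowed, although they do not change the manifold.

We denote by $\pi_l:X_l\to U$ the projection and write $\pi=\pi_N$. Define invertible ideal sheaves on the $X_l$ by
$$\mathcal I_0=\mathcal O_{X_0},\qquad\mathcal I_{l+1}=\mathcal I_l\cdot\mathcal I_{C_l}\cdot\mathcal O_{X_{l+1}},$$
where $\mathcal I_{C_l}$ is the ideal of $C_l$. We call $\mathcal I_N$ *the ideal of the tower*.

**2.2. Resolution of singularities.** We will use Hironaka's theorem [Hi] in the following form.

*Let $X$ be a real analytic manifold, $K\subset X$ a compact set, and $E\subset X$ a simple normal crossings divisor. Let $\mathcal J\subset\mathcal O_X$ be a locally finitely generated ideal sheaf with non-zero stalks. After replacing $X$ by a neighborhood of $K$, there is a finite sequence of blow-ups with smooth centers such that:*

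- *each center has simple normal crossings with the union of the preimages of $E$ and of the earlier centers;*
- *on the last manifold, the pull-back of $\mathcal J$ equals the product of the pull-backs of the ideals of the centers.*

This is the resolution of the marked ideal $(\mathcal J,1)$ with boundary $E$; see [BM2, Theorem 1.3], and [BM1], [W] for analytic spaces. In that formulation each center lies in the zero set of the current transform of $\mathcal J$. The next transform is obtained by dividing once by the exceptional ideal, and the last transform is the unit ideal.

**2.3. Proposition.** *There is a tower over a neighborhood of $\xi$ such that near every point of $X_N$ we have $s\circ\pi\asymp|f|$, where $f$ is a local generator of the ideal of the tower.*

*Proof.* Regarding $T$ as a real linear map repeats each singular value twice and does not change $s$. So we may assume that $T$ is a real matrix of generic rank $r$.

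For $j=0,1,\dots,r$ we construct a tower, with top $X$ and ideal $\mathcal I$, having the following property. Near any point of $X$, invertible analytic row and column operations bring the pull-back of $T$ to the form
$$\operatorname{diag}(f_1,\dots,f_j)\oplus f_jT'.\tag{2-1}$$
Here $f_0=1$, the non-zero germs $f_l$ satisfy $f_1\mid f_2\mid\dots\mid f_j$, the germ $f_j$ generates $\mathcal I$, and $T'$ is an analytic matrix. For $j=0$ we take the empty tower.

Suppose that the tower is constructed for some $j<r$. Let $D_l$ be the ideal on $X$ generated by the $l\times l$ minors of $T$, and let $\mathcal J$ be generated locally by the entries of $T'$. From (2-1) and the divisibility conditions we get
$$D_j=(f_1\cdots f_j),\qquad D_{j+1}=D_j\cdot\mathcal I\cdot\mathcal J.$$
Since $D_j$ and $\mathcal I$ are invertible, $\mathcal J$ does not depend on the local choices. It is therefore a globally defined ideal sheaf, and its stalks are non-zero because $j<r$.

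Apply 2.2 to $\mathcal J$, to the divisor of the tower, and to the compact preimage $K$ of $\xi$. By properness, a neighborhood of $K$ contains the preimage of a neighborhood of $\xi$. So we obtain a longer tower over a smaller neighborhood, whose ideal is the pull-back of $\mathcal I\mathcal J$.

At any point of the new top, the pull-back of $\mathcal J$ is a principal ideal of a local ring. Hence it is generated by one entry $g$ of $T'$. Row and column operations now turn $T'$ into $(g)\oplus gT''$. This gives (2-1) for $j+1$, with $f_{j+1}=f_jg$.

For $j=r$ we have $T'=0$, since $D_{r+1}=0$. The operations used change the singular values by locally bounded factors. Therefore $s\circ\pi\asymp\min_l|f_l|\asymp|f_r|$. $\square$

We next describe how the orders of vanishing change along a tower. Coordinates $y_1,\dots,y_n$ centered at $p\in X_l$ will be called *adapted* if $E_l$ is a union of coordinate hyperplanes near $p$.

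**2.4. Lemma.** *In adapted coordinates at $p\in X_l$ we have*
$$\mathcal I_l=\Bigl(\prod_jy_j^{h_j}\Bigr),\qquad\operatorname{Jac}\pi_l=\mathrm{unit}\cdot\prod_jy_j^{A_j-1},$$
*with integers $A_j\ge1$ and $h_j\ge0$. Moreover $(A_j,h_j)=(1,0)$ unless $\{y_j=0\}$ is a branch of $E_l$. The unordered list*
$$w(p)=\bigl((A_1,h_1),\dots,(A_n,h_n)\bigr)$$
*depends only on $p$. For $l=0$ all its pairs equal $(1,0)$.*

*Let $p'\in X_{l+1}$ lie over $p$. If $p\notin C_l$, then $w(p')=w(p)$. If $p\in C_l$, there is a non-empty set $I\subset\{1,\dots,n\}$, independent of $p'$, such that $w(p')$ is obtained from $w(p)$ in two steps:*

- (i) *for one index $a\in I$, the pair $(A_a,h_a)$ is replaced by*
$$\Bigl(\sum_{j\in I}A_j,\ \ 1+\sum_{j\in I}h_j\Bigr);\tag{2-2}$$
- (ii) *some, possibly none, of the other pairs with index in $I$ are replaced by $(1,0)$.*

*Every $a\in I$ occurs for some $p'$ at which nothing is replaced in step* (ii).

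*Proof.* We use induction on $l$. The pairs different from $(1,0)$ record orders of vanishing along the branches of $E_l$, so they do not depend on the coordinates. The case $p\notin C_l$ is clear.

For $p\in C_l$ choose adapted coordinates with $C_l=\{y_j=0,\ j\in I\}$. The blow-up is covered by charts indexed by $a\in I$, in which
$$y_a=z_a,\qquad y_j=z_az_j\quad(j\in I\setminus\{a\}),\qquad y_j=z_j\quad(j\notin I).$$
In such a chart the ideal of $C_l$ pulls back to $(z_a)$, and the Jacobian of the blow-up is $z_a^{|I|-1}$. Substitution gives the pair (2-2) for $z_a$ and the old pairs for the other $z_j$.

If $z_j(p')\ne0$ for some $j\in I\setminus\{a\}$, then $z_j$ is a unit at $p'$, and the coordinate $z_j-z_j(p')$ has the pair $(1,0)$. At the origin of the chart this does not happen. $\square$

## §3. Capacity, germ cohomology and the restrictions on the exponents

Here we compute the local spectral density function from the tower, and then prove the first half of Theorem 1.3. We start with a well-known estimate.

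**3.1. Lemma.** *Let $A_j\ge1$ and $h_j\ge0$, with not all $h_j$ zero. Let $\alpha$ be the minimum of $A_j/h_j$ over the indices with $h_j>0$, and let it be attained $k+1$ times. Then on any cube centered at $0$,*
$$\int_{\prod|y_j|^{h_j}\le\lambda}\ \prod|y_j|^{A_j-1}\,dy\ \asymp\ \lambda^\alpha|\log\lambda|^k.$$

*Proof.* Rescale the cube to $[-1,1]^n$ and normalize the density to a probability measure. The variables $-h_j\log|y_j|$, for $h_j>0$, are then independent and exponentially distributed with rates $A_j/h_j$. We need the probability that their sum is at least $L=|\log\lambda|$.

The sum of the $k+1$ variables of rate $\alpha$ has a Gamma distribution, with tail $\asymp(1+L)^ke^{-\alpha L}$ for $L\geq 0$. The sum $R$ of the remaining variables is non-negative, and $e^{\alpha R}$ has finite expectation. Conditioning on $R$ shows that adding it changes the tail by a bounded factor. $\square$

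Let $\gamma:(\mathbb R,0)\to Z$ be an analytic arc. Pulling back (1-1) and taking germs of analytic sections gives a complex of free modules over $\mathbb C\{t\}$, the *germ complex* of [Fa, 4.12]. We denote by $\operatorname{ht}^i(\gamma)$ the *height* of the torsion in its $i$-th cohomology, that is, the least $e\geq 0$ such that $t^e$ annihilates this torsion.

The next statement extends Theorem 4.13 of [Fa] to any number of parameters.

**3.2. Theorem.** *Let $\xi\in\mathcal D^i$, choose a tower as in 2.3, and put $K=\pi^{-1}(\xi)$. Let $\alpha_\xi$ be the minimum of $A/h$ over all pairs with $h>0$ in the lists $w(p)$, $p\in K$. Let $k_\xi+1$ be the largest number of pairs with $A=\alpha_\xi h$ in one such list. Then*
$$F_V(\lambda)\asymp\lambda^{\alpha_\xi}|\log\lambda|^{k_\xi}\tag{3-1}$$
*for all sufficiently small neighborhoods $V$ of $\xi$. The local capacity equals*
$$\frac1{\alpha_\xi}=\max_E\frac{\operatorname{ht}^i(\pi\circ\delta_E)}{A_E}.\tag{3-2}$$
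*Here $E$ runs over the branches of $E_N$ at points of $K$, and $A_E-1$ is the order of the Jacobian of $\pi$ along $E$. The arc $\delta_E$ is any analytic arc crossing $E$ transversally at a point which lies on no other branch.*

*Proof.* Every $p\in K$ is the center of an adapted cube on which
$$s\circ\pi\asymp\prod|y_j|^{h_j},\qquad|\operatorname{Jac}\pi|\asymp\prod|y_j|^{A_j-1}.$$
Some $h_j$ is positive, since $s(\xi)=0$. Finitely many of these cubes cover $K$, so only finitely many lists occur on $K$. The same cubes cover $\pi^{-1}(V)$ if $V$ is small.

The map $\pi$ takes the complement of $E_N$ diffeomorphically onto a set of full measure. Thus (1-2) and Lemma 3.1 give the upper bound in (3-1). For the lower bound, note that $\pi^{-1}(V)$ contains a small cube around any given point of $K$, and choose a point where the maximum $k_\xi+1$ is attained.

Now let $\gamma=\pi\circ\delta_E$, and let $(A_E,h_E)$ be the pair of $E$. Then $s(\gamma(t))\asymp|t|^{h_E}$. In particular $T(\gamma(t))$ has rank $r$ for small $t\ne0$. Its Smith form over $\mathbb C\{t\}$ is $\operatorname{diag}(t^{e_1},\dots,t^{e_r})\oplus0$, and comparison of singular values gives $h_E=\max e_j$.

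The $i$-th germ cohomology is a submodule of the cokernel of this matrix. The quotient embeds in a free module by means of $\partial^i$. So the two modules have the same torsion, and $\operatorname{ht}^i(\gamma)=\max e_j=h_E$. This proves (3-2). $\square$

For $n=1$ all the blow-ups are identity maps and $A_E=1$, so (3-2) becomes Farber's formula.

**3.3. Proof of Theorem 1.3(1).** Write $\alpha=\alpha_\xi$ and $k=k_\xi$. Choose $p_N\in K$ whose list contains $k+1$ pairs with $A=\alpha h$. Let $p_l$ be the image of $p_N$ in $X_l$, and put $w_l=w(p_l)$. Clearly $\alpha$ is a positive rational number and $k\le n-1$.

*Step 1. Every pair $(A,h)$ in every list $w_l$ satisfies $A\ge\alpha h$.*

Consider the $j$-th pair $(A,h)$ at a point $p\in X_l$ over $\xi$. We claim that some point of $X_{l+1}$ over $p$ carries a pair $(A,h')$ with $h'\ge h$. This is clear if $p\notin C_l$. If $p\in C_l$ and $I=\{j\}$, the pair becomes $(A,h+1)$. Otherwise take $a\in I\setminus\{j\}$ in the last assertion of Lemma 2.4; then the pair is unchanged.

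Repeating this, we reach a point of $K$ with a pair $(A,h')$, $h'\ge h$. There $A\ge\alpha h'$ by the definition of $\alpha$.

*Step 2. If $k=n-1$, then $\alpha=1/m$.*

The numbers $A_1,\dots,A_n$ in any list have greatest common divisor $1$. Indeed, this holds for $w_0$, operation (i) preserves the greatest common divisor, and a replacement in (ii) puts the number $1$ in the list.

If $k=n-1$, then $A_j=\alpha h_j$ for all $n$ pairs of $w_N$. The numerator of $\alpha$ in lowest terms then divides every $A_j$, and so it equals $1$.

Consequently, if $\alpha<n-1$, the pair $(\alpha,k)$ is of type (a) or (b). For the remaining steps *assume that $\alpha\ge n-1$*.

*Step 3. For every pair in every $w_l$, the integer $b=A-(n-1)h$ is $0$ or $1$.*

By Step 1 we have $b\ge0$. The pair $(1,0)$ has $b=1$, and the pair (2-2) has
$$b=\sum_{j\in I}b_j-(n-1).\tag{3-3}$$
Since $|I|\le n$, induction gives $b\le1$.

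*Step 4. The case $\alpha>n-1$.*

If $h>0$, then $b\ge(\alpha-n+1)h>0$ by Step 1. Hence all pairs have $b=1$. By (3-3), this forces $|I|=n$ whenever $p_l\in C_l$. The new value of $h$ in (2-2) is then larger than every value of $h$ in $w_l$. By induction, the positive values of $h$ in any one list are distinct.

For $h>0$ we have $A/h=n-1+1/h$. So $\alpha=n-1+1/m$ for some $m$, and the minimum is attained by only one pair of $w_N$. This is type (d).

*Step 5. The case $\alpha=n-1$.*

Now $k+1$ is the number of pairs with $b=0$ in $w_N$. If $p_l\notin C_l$, the list does not change. If $p_l\in C_l$, the right side of (3-3) is non-negative, so at least $n-1$ pairs of $w_l$ have $b=1$. Thus $w_l$ has at most one pair with $b=0$, and $w_{l+1}$ has at most two. Hence $k\le1$, which is type (c).

This proves the local assertion. Finally, cover $\mathcal D^i$ by finitely many open neighborhoods for which (3-1) holds. Outside their union, $s$ is bounded away from zero. So $F_Z$ is equivalent to the largest of the finitely many functions (3-1). $\square$

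## §4. Construction of families with prescribed exponents

We will first realize every admissible pair by a square matrix over $\mathbb Z[x_1,\dots,x_n]$, and then transfer the examples to $Z$.

**4.1. Clifford matrices.** For $v\in\mathbb R^d$, let $c(v)$ be the operator on $\Lambda^*\mathbb R^d$ which is the sum of exterior multiplication and contraction by $v$. Its matrix is symmetric, its entries are integral linear forms in $v$, and $c(v)^2=|v|^2$. In particular, all its singular values equal $|v|$.

The following lemma allows us to use functions which are defined only after a blow-up.

**4.2. Lemma.** *Let $g=(g_1,\dots,g_n)$ be a vector of polynomials in $\mathbb Z[x]$. Let $Q(x,v)\in\mathbb Z[x,v]$ be non-zero and homogeneous of degree $d\ge2$ in $v=(v_1,\dots,v_n)$. Then there is a square matrix $T$ over $\mathbb Z[x]$ whose smallest singular value satisfies*
$$\sigma_{\min}(T(x))\asymp|g(x)|\cdot\bigl|Q\bigl(x,\,g(x)/|g(x)|\bigr)\bigr|$$
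*on any bounded subset of $\{g\ne0\}$, and such that $T(x)=0$ where $g(x)=0$.*

*Proof.* Write $Q=\sum_la_l(x)\,v_{i(l,1)}\cdots v_{i(l,d)}$. Consider vectors $w_0$ and $w_{l,t}$ in $\Lambda^*\mathbb R^n$, where $1\le t\le d-1$, and put $w_{l,0}=w_0$. Define a square matrix $L(x,v)$, linear in $v$, by
$$w'_{l,t}=c(v)w_{l,t}-v_{i(l,t)}w_{l,t-1},\qquad w'_0=\sum_la_l(x)\,v_{i(l,d)}\,w_{l,d-1}.$$

Let $|v|=1$, and let $x$ lie in a bounded set. The block taking $(w_{l,t})$ to $(w'_{l,t})$ is triangular, with diagonal blocks $c(v)=c(v)^{-1}$. So it has a uniformly bounded inverse. The equations $w'_{l,t}=0$ give
$$w_{l,t}=v_{i(l,1)}\cdots v_{i(l,t)}\,c(v)^tw_0.$$
Hence the Schur complement of this block is $Q(x,v)\,c(v)^{d-1}$.

Block elimination uses uniformly bounded matrices with uniformly bounded inverses. Therefore
$$\sigma_{\min}(L(x,v))\asymp\min(1,|Q(x,v)|)\asymp|Q(x,v)|.$$
It remains to put $T(x)=L(x,g(x))$, which equals $|g|\,L(x,g/|g|)$ for $g\neq0$. $\square$

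The logarithms will come from an arrangement of spheres.

**4.3. Lemma.** *Let $0\le k\le n-2$. For $u=(u_2,\dots,u_n)\in\mathbb R^{n-1}$ put*
$$R(u)=\prod_{j=2}^{k+2}\bigl(|u|^2-u_j\bigr),\qquad W(t)=\operatorname{vol}\{u:\ |u|<2,\ |R(u)|\le t\}.$$
*Then $W(t)\asymp t|\log t|^k$ as $t\to0$.*

*Proof.* The $k+1$ spheres $|u|^2=u_j$ lie in the ball $|u|\le1$, and all of them pass through $0$. We claim that they intersect transversally.

Suppose that $u$ lies on the spheres with $j\in J$, and that the gradients satisfy $\sum_{j\in J}c_j(2u-e_j)=0$. Here $e_j$ are the coordinate vectors. Taking the scalar product with $u$ gives $|u|^2\sum c_j=0$. Hence $(\sum c_j)u=0$, so $\sum c_je_j=0$ and all $c_j$ vanish.

Thus near each of its zeros, $R$ is a unit times a product of at most $k+1$ distinct local coordinates, with exactly $k+1$ at the origin. Now apply Lemma 3.1. $\square$

**4.4. Proposition.** *Let $\alpha$ be rational, $0<\alpha<n-1$, and let $0\le k\le n-2$. There is a square matrix $T$ over $\mathbb Z[x_1,\dots,x_n]$, invertible for all real $x\ne0$, such that*
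$$\operatorname{vol}\{x\in B:\sigma_{\min}(T(x))\le\lambda\}\asymp\lambda^\alpha|\log\lambda|^k$$
*for every bounded neighborhood $B$ of $0$.*

*Proof.* Write $\alpha=a/q$ with positive integers $a,q$. Define positive integers
$$D=(n-1)q-a,\qquad e=3D-1,\qquad\ell=2Dq,\qquad m=q(2ae-3).$$
We have $mD+q(1+e)=ae\ell$, which is equivalent to
$$\alpha=\frac{m(n-1)+1+e}{m+e\ell}.\tag{4-1}$$

Put $x'=(x_2,\dots,x_n)$ and $v'=(v_2,\dots,v_n)$. Apply Lemma 4.2 to
$$g=(x_1^m,x'),\qquad Q=x_1^{e\ell}\,|v|^{2(k+1)\ell}+P(v)^\ell,\qquad P(v)=\prod_{j=2}^{k+2}\bigl(|v'|^2-v_1v_j\bigr).$$
Since $\ell$ is even, $s=\sigma_{\min}(T)$ satisfies
$$s\asymp|g|\,\bigl(|x_1|^e+|P(v)|\bigr)^\ell,\qquad v=g/|g|.$$
We consider two regions.

In the region $|x'|\ge2|x_1|^m$, $x\neq0$, we have $|v'|\ge2|v_1|$. Each factor of $P(v)$ is then at least $|v'|^2/2\ge2/5$. So $s\asymp|x'|$ there, and the part of $\{s\le\lambda\}$ in this region has volume $O(\lambda^{n-1+1/m})$. This is negligible, since $\alpha<n-1$.

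In the region $|x'|<2|x_1|^m$ substitute $x'=x_1^mu$, with $|u|<2$. Then
$$dx=|x_1|^{m(n-1)}dx_1\,du,\qquad P(v)=\frac{R(u)}{(1+|u|^2)^{k+1}},$$
and therefore
$$s\asymp\tilde s:=|x_1|^m\max\bigl(|x_1|^e,|R(u)|\bigr)^\ell.$$
The descriptions of $s$ in the two regions show that it vanishes only at the origin.

Put $\rho=\lambda^{1/(m+e\ell)}$. The inequality $\tilde s\le\lambda$ means that
$$|x_1|\le\rho,\qquad|R(u)|\le t(x_1):=\rho^e\,(\rho/|x_1|)^{m/\ell}.$$
For small $\lambda$, the volume of this set is
$$2\int_0^\rho x_1^{m(n-1)}\,W(t(x_1))\,dx_1.\tag{4-2}$$
We have $t(x_1)\ge\rho^e$, and $W$ is increasing and bounded. So Lemma 4.3 gives
$$C^{-1}\rho^e|\log\rho|^k\le W(t(x_1))\le C\rho^e(\rho/x_1)^{m/\ell}|\log\rho|^k.$$
Since $m/\ell\le m(n-1)$, integrating either bound gives a constant multiple of $\rho^{m(n-1)+1+e}|\log\rho|^k$. By (4-1), the volume (4-2) is $\asymp\lambda^\alpha|\log\lambda|^k$. $\square$

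**4.5. Proof of Theorem 1.3(2).** For a pair of type (b) take the matrix of Proposition 4.4. For the other types take the following square matrices:

| Type | $T(x)$ |
|---|---|
| (a) | $(x_1\cdots x_{k+1})^m$ |
| (c), $k=0$ | $c(x_2,\dots,x_n)$ |
| (c), $k=1$ | $c(x_1x_2,x_3,\dots,x_n)$ |
| (d) | $c(x_1^m,x_2,\dots,x_n)$ |

By 4.1 and Lemma 3.1, in each case the set $\{\sigma_{\min}\le\lambda\}$ has volume $\asymp\lambda^\alpha|\log\lambda|^k$ near the origin.

Choose an analytic map $\varphi:Z\to\mathbb R^n$ with two properties:

- $\varphi^{-1}(0)$ is not empty;
- at each point of $Z$, the differentials of those components $\varphi_j$ which vanish there are linearly independent.

To construct it, embed $Z$ analytically in a Euclidean space by the Morrey–Grauert theorem. Select $n$ coordinate functions which form a local diffeomorphism $\psi$ on some open set. By Sard's theorem, for almost every $y$ in the image of this open set, each subtuple of $y$ is a regular value of the corresponding subtuple of $\psi$. Put $\varphi=\psi-y$.

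Consider the matrix $T\circ\varphi$. Near a point of $\varphi^{-1}(0)$ the map $\varphi$ is a local diffeomorphism, so the local spectral density function is $\asymp\lambda^\alpha|\log\lambda|^k$. In cases (b) and (d) the matrix is invertible at all other points.

In cases (a) and (c), near any other point the vanishing $\varphi_j$ are part of a coordinate system and the remaining $\varphi_j$ are units. The formulae in the table then show that the local volume is $O(\lambda^\alpha|\log\lambda|^k)$. Compactness of $Z$ and (1-2) complete the proof. $\square$

**4.6. Example: Rank two.** The matrices of 4.4 may be large. However, rank two suffices to obtain all the values of $\alpha$ locally. Let $a<b$ be positive even integers, let $j\ge1$, and consider near $0\in\mathbb R^2$
$$T_0=\begin{pmatrix}y^j&x^a\\-x^b&y^j\end{pmatrix},\qquad s=\frac{|\det T_0|}{\|T_0\|}\asymp\frac{y^{2j}+x^{a+b}}{|y|^j+x^a}.$$

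Where $|y|^j\ge x^a$ we have $s\asymp|y|^j$, which contributes area $O(\lambda^{1/a+1/j})$.

Where $|y|^j\le x^a$ we have $s\asymp\max(y^{2j}x^{-a},x^b)$. The set where this maximum is at most $\lambda$ lies in the rectangle
$$|x|\le\lambda^{1/b},\qquad|y|\le\lambda^{(a+b)/(2jb)}.$$
It fills a definite proportion of the rectangle, as one sees by taking $|x|\ge\lambda^{1/b}/2$. This contribution is the larger one, and so
$$\alpha=\frac{2j+a+b}{2jb}.$$

Given a rational $\alpha\in(0,1)$ with $\alpha\ne1/2$, choose $j$ with $1/2<j\alpha<1$. Take a large even $b$ with $b\alpha\in\mathbb Z$, and put $a=(2j\alpha-1)b-2j$. Then $a$ is even, $0<a<b$, and $T_0$ has exponent $\alpha$. The values $1/2$ and $1$ are given by $\operatorname{diag}(x^2,1)$ and $\operatorname{diag}(x,1)$.

Appending the blocks $x_3\cdot\mathrm{Id},\dots,x_{l+2}\cdot\mathrm{Id}$ as new rows replaces $s^2$ by $s^2+x_3^2+\dots+x_{l+2}^2$, and so raises $\alpha$ by $l$. In this way we get every rational number in $(0,n-1]$. The values $n-1+1/m$ are given by the column $(x_1^m,x_2,\dots,x_n)$.

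Rank one does not suffice, already for $n=2$. In rank one $s^2$ is equivalent to an analytic function, and the exponents of such functions in two variables satisfy the ascending chain condition [Co].

## §5. Coverings and Fredholm families

We conclude with two other situations in which the list 1.2 is the complete answer.

**5.1. Theorem.** *Let $G$ contain $\mathbb Z^n$, $n\ge1$, as a subgroup of finite index.*

1. *If $Y$ is a finite connected polyhedron with fundamental group $G$, then any non-zero torsion part of $\mathcal H^i(Y,\ell^2(G))$ has spectral density function $\asymp\lambda^\alpha|\log\lambda|^k$ with $(\alpha,k)$ $n$-admissible.*
2. *Every $n$-admissible pair occurs in this way, with $i=4$, for a closed smooth $9$-dimensional manifold with fundamental group $G$.*

*Proof.* Restriction to $\mathbb Z^n$ multiplies spectral density functions by the index. The Fourier transform then turns the cochain complex into a complex (1-1) over the torus. So (1) follows from Theorem 1.3(1).

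On the torus we may use the map $\varphi_j=z_j+z_j^{-1}$ in 4.5. This realizes any admissible pair by a square matrix $T$ over $\mathbb Z[\mathbb Z^n]$, of some size $d$. The inclusion of group von Neumann algebras $\mathcal N(\mathbb Z^n)\subset\mathcal N(G)$ preserves the trace. Hence $T$ has the same spectral density function over $G$.

Take the wedge of a finite presentation complex of $G$ with $d$ three-spheres. Attach $d$ four-cells along the $\mathbb Z[G]$-combinations of these spheres given by the rows of $T$. The boundary map from degree $4$ to degree $3$ is $T$, so the torsion part of $\mathcal H^4$ has the required spectral density function.

Replace this complex by a homotopy equivalent four-dimensional polyhedron, and embed it in $\mathbb R^{10}$. Let $M$ be the boundary of a smooth regular neighborhood. The neighborhood has a handle decomposition with indices at most $4$. Dually, it is obtained from a collar of $M$ by attaching handles of index at least $6$. These affect neither the fundamental group nor $\mathcal H^4$. Homotopy invariance [Fa, 6.7] now gives (2). $\square$

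**5.2. Families of Fredholm complexes.** Let $C^i$ be a finite sequence of Hilbert spaces. Let $\partial^i_\xi:C^i\to C^{i+1}$ be bounded operators depending real analytically on $\xi\in Z$ in the operator norm. Suppose that for every $\xi$ they form a complex with finite-dimensional cohomology. Put
$$F(\lambda)=\int_Z\operatorname{rank}\chi_{(0,\lambda^2]}\bigl((\partial^{i-1}_\xi)^*\partial^{i-1}_\xi\bigr)\,d\mu(\xi).$$

**5.3. Proposition.** *Either $F$ vanishes near zero, or $F\asymp\lambda^\alpha|\log\lambda|^k$ for an $n$-admissible pair.*

*Proof.* Fix $\xi_0$. The differentials at $\xi_0$ have closed images, so
$$C^i=\partial_{\xi_0}S^{i-1}\oplus S^i\oplus H^i,$$
where $S^i=(\ker\partial^i_{\xi_0})^\perp$ and $H^i$ is finite-dimensional. For $\xi$ near $\xi_0$, the map
$$S^{i-1}\oplus S^i\oplus H^i\to C^i,\qquad(a,b,h)\mapsto\partial_\xi a+b+h,$$
is still an isomorphism, and it is analytic in $\xi$.

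For $h\in H^i$ write $\partial_\xi h=\partial_\xi a(h)+b(h)+h'$ according to this decomposition of $C^{i+1}$. Applying $\partial_\xi$ gives $a(h')=-b(h)$. Therefore
$$\partial_\xi\bigl(h-a(h)\bigr)=h'-a(h').$$
Thus near $\xi_0$ the family is analytically isomorphic to the direct sum of the finite-dimensional analytic complex $h\mapsto h'$ and a constant contractible complex.

By the min-max principle on $C^{i-1}/\ker\partial^{i-1}_\xi$, such isomorphisms change the number of small non-zero singular values only by a locally uniform dilatation of $\lambda$. The constant summand has no small non-zero singular values. The local arguments of §§2–3 use only the germ of a matrix, so they apply to the finite-dimensional summand. Compactness of $Z$ finishes the proof. $\square$
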